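\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper,margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek,indentfirst,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}

\newcommand{\Vbb}{\mathbb V}
\newcommand{\Ubb}{\mathbb U}
\newcommand{\Wbb}{\mathbb W}
\newcommand{\Mbb}{\mathbb M}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\ovl}{\overline}
\newcommand{\im}{\mathbf i}
\newcommand{\id}{\mathbf 1}
\newcommand{\Co}{\complement}
\newcommand{\wbf}{\mathbf w}
\newcommand{\mbf}{\mathbf m}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Imag}{\mathrm{Im}}
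\newcommand{\Real}{\mathrm{Re}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\bigbk}[1]{\big\langle #1\big\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A Short Proof of the Equivalence of Geometric and Algebraic Positivity of Fusion Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\Wbb_1,\Wbb_2$ be unitary modules of a unitary strongly rational vertex operator algebra, and assume that $\Wbb_1\boxtimes\Wbb_2$ is unitarizable. Gui proved that the transport operator on $\Wbb_1\boxtimes\Wbb_2$ is positive if and only if a certain sewn conformal block is reflection positive, and that both conditions hold when $\Wbb_1\boxtimes\Wbb_2$ is irreducible.

We give a short proof of this theorem that does not use the theory of conformal blocks. One commutation formula for $\fk{sl}_2$, applied to formal power series in the sewing parameter, identifies the two forms. The identity is explicit and covers all positive trinions and all sewing parameters at once.
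\end{abstract}

\section{Introduction}

Throughout, $\Vbb$ is a unitary vertex operator algebra (VOA) of CFT-type that is $C_2$-cofinite and rational. Take unitary $\Vbb$-modules $\Wbb_1,\Wbb_2$ whose fusion product $\Wbb_1\boxtimes\Wbb_2$ admits a unitary structure. There are two ways to ask that this fusion be positive.

The first goes back to Wassermann's transport formula for loop groups \cite{Was98}, and was developed for VOAs by Gui \cite{Gui19a,Gui19b} and Tener \cite{Ten19}. A fusion relation for the universal intertwining operator $\Pi$ singles out an endomorphism $A$ of $\Wbb_1\boxtimes\Wbb_2$, and \textbf{algebraic positivity} means $A\geq0$. This is the condition that makes the tensor category of unitary modules unitary. The second was introduced by Gui in \cite{Gui23}. Sewing two reflection-symmetric $3$-pointed spheres along the vacuum module, with parameter $q$, gives a sesquilinear form $\upphi_q$ on $\Wbb_1\otimes\Wbb_2$, and \textbf{geometric positivity} means $\upphi_q\geq0$.

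The main theorem of \cite{Gui23} compares $\upphi_q$ with $A$ and concludes that the two conditions are equivalent (Thm. 8.3 and Cor. 8.4 there). It follows that both hold if $\Wbb_1\boxtimes\Wbb_2$ is irreducible (Thm. 8.6 there). In this paper we reprove these three statements, with no additional hypothesis, as Thm. \ref{main}, Cor. \ref{equiv} and Thm. \ref{irred}. For the standard pair of spheres our comparison formula reads
\begin{gather*}
\upphi_q(w_1\otimes w_2,m_1\otimes m_2)=\bigbk{A\Pi(gw_1,\im s)w_2\big|\Pi(gm_1,\im s)m_2},\\
s=\frac{1-q}{1+q},\qquad g=(1-s^2)^{L_0}e^{\im sL_1}\qquad(0<q<1).
\end{gather*}

The difficulty is that the two sides use different local coordinates. Passing from one to the other applies an exponential of $L_1$ to an infinite sum of vectors, and so rearranges a double series. Gui controls this by inserting a third sphere and applying the convergence theorem for simultaneous sewing. He identifies the partial sewings by uniqueness properties of conformal blocks. A separate deformation argument \cite[Lem. 7.2]{Gui23} shows that positivity does not depend on the spheres or on $q$.

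Our observation is that, for \emph{formal} power series in $q$, there is nothing to rearrange. The Gauss decomposition of $e^{aL_1}e^{yL_{-1}}$ turns the two coordinate changes into translations, which merely move the vertex operators. Both sides of the formula then become values of a single power series $F$ in one variable. We need no VOA bundles, no change-of-coordinate theorem, no sewing theorem and no deformation argument. The one deep input is Huang's theorem on products and iterates of intertwining operators, on which the definition of $A$ already rests. From \cite{Gui23} we take only definitions.

Several ingredients are borrowed. The Gauss decomposition is classical. In the standard case $F$ is evaluated at $4q/(1-q)^2$, which up to signs is the radial coordinate substitution of the conformal bootstrap \cite{PRER12,HR13}. The idea of proving density from $L_0$-invariance and analyticity (Lem. \ref{dense}) is that of \cite[Prop. 5.8]{Gui23}; we shorten the argument by using a Dirichlet series. The limit $q\to0$ in Thm. \ref{irred} is also Gui's idea.

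A recent preprint of OpenAI \cite{OAI26} shows that every irreducible $\Vbb$-module is unitarizable and that algebraic positivity always holds; see \cite{DRXZ26} for another proof of the first assertion. That result is stronger than Thm. \ref{irred}. Its proof goes through energy bounds, the construction of a conformal net, and the integration of modules to representations of the net. We use neither paper. Combined with Cor. \ref{equiv}, the result of \cite{OAI26} gives geometric positivity in general.

\subsection*{Notations}
We write $\im=\sqrt{-1}$. Inner products $\bk{\cdot|\cdot}$ are linear in the first variable, and $\bk{\cdot,\cdot}$ is the pairing of a module $\Wbb$ with its contragredient $\Wbb'$. The weight of a homogeneous vector $w$ is $\Delta_w$, and $P_r$ is the projection onto weight $r$. Positive numbers have argument $0$, and their multiples by $\im$ have argument $\pi/2$.

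\section{Geometric and algebraic positivity}

\subsection{Unitary modules}

All modules are ordinary, hence finite direct sums of irreducible ones. Let $\Theta$ be the PCT operator of $\Vbb$. A module $\Wbb$ with an inner product is \textbf{unitary} \cite{DL14,CKLW18} if
\begin{align}\label{unitary}
\bk{Y(v,z)w|m}=\bigbk{w\big|Y\big(e^{\ovl zL_1}(-\ovl z^{-2})^{L_0}\Theta v,\ovl z^{-1}\big)m}.
\end{align}
Its weights are then nonnegative, and $\Wbb'$ is a unitary module for which $\Co:\Wbb\to\Wbb'$, $m\mapsto\bk{\cdot|m}$, is antiunitary. The antilinear maps $\Co$ and $\Theta$ commute with every $L_n$.

We identify $\Vbb$ with $\Vbb'$ through the invariant bilinear form $(u,v)=\bk{u|\Theta v}$, for which $L_n$ has transpose $L_{-n}$. Fix a homogeneous orthonormal basis $\mc B\ni\id$ of $\Vbb$ consisting of $\Theta$-fixed vectors. It is self-dual for $(\cdot,\cdot)$. The symbol $\sum_v$ denotes a sum over $v\in\mc B$, taken weight by weight.

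We shall use the following elementary rules \cite{FHL93}, where $\mc Y$ is any intertwining operator:
\begin{gather}
e^{aL_1}t^{L_0}=t^{L_0}e^{atL_1},\qquad t^{L_0}e^{aL_{-1}}=e^{atL_{-1}}t^{L_0},\label{comm}\\
t^{L_0}\mc Y(w,z)t^{-L_0}=\mc Y(t^{L_0}w,tz),\label{scale}\\
Y(e^{aL_{-1}}v,z)=Y(v,z+a)\qquad\text{(as power series in $a$)}.\label{transl}
\end{gather}

Fix unitary modules $\Wbb_1,\Wbb_2$. Below, $w_j,m_j\in\Wbb_j$, and $\wbf,\mbf\in\Wbb_1\otimes\Wbb_2$.

\subsection{Geometric positivity of fusion}

For $c\in\Cbb$ with $\Imag\,c<0$, let $K_c=(2|\Imag\,c|)^{L_0}e^{cL_1}$, acting on $\Vbb$. Fix two such numbers $c_1,c_2$, and put $\rho=1/|c_1c_2|$. Define a sesquilinear form on $\Wbb_1\otimes\Wbb_2$, with values in $\Cbb[[q]]$, by
\begin{align}\label{phi}
\begin{aligned}
&\upphi_q(w_1\otimes w_2,m_1\otimes m_2)\\
&\qquad=\sum_vq^{\Delta_v}\bigbk{w_1,Y(K_{c_1}v,\im)\Co m_1}\bigbk{Y(K_{c_2}v,\im)w_2\big|m_2}.
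\end{aligned}
\end{align}
Its convergence for $|q|<\rho$ will be part of Thm. \ref{main}. The \textbf{standard case} is $c_1=c_2=-\im$; this is the series displayed in the introduction of \cite{Gui23}.

\begin{df}\label{geomdef}
Let $0<q<\rho$. The fusion $\Wbb_1\boxtimes\Wbb_2$ is \textbf{geometrically positive} for $(c_1,c_2,q)$ if $\upphi_q(\wbf,\wbf)\geq0$ for all $\wbf$.
\end{df}

\begin{rem}\label{dict}
This is \cite[Def. 7.1]{Gui23} written out. Let $\zeta$ be the standard coordinate of $\Cbb$. After a M\"obius transformation, a positive trinion is $\fk P=(\Pbb^1;0,\infty,\im;\eta_1,\eta_2,\eta_3)$. Here the reflection $z\mapsto1/\ovl z$ exchanges the local coordinates $\eta_1$ and $\ovl{\eta_2}$, and $\eta_3$ is M\"obius, real on the unit circle, with $\Imag\,\eta_3(\infty)>0$. Put $c=1/\eta_3(\infty)$. Then $1/\eta_3(0)=\ovl c$, and therefore
\begin{align*}
\zeta-\im=\frac{2|\Imag\,c|\,\eta_3}{1-c\eta_3}.
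\end{align*}
The change-of-coordinate operator of $z\mapsto tz/(1-az)$ is $t^{L_0}e^{aL_1}$. So the formulas defining the basic conformal block of $\fk P$ \cite[Subsec. 6.3]{Gui23} read
\begin{align*}
\upomega_{\Wbb,\fk P}(w\otimes\Co m\otimes v)=\bigbk{Y(K_cv,\im)Rw\big|Rm},
\end{align*}
where $R$ is the change-of-coordinate operator of $\eta_1^{-1}$. It has the form $t^{L_0}\exp(\sum_{n>0}a_nL_n)$ and is invertible. For positive trinions $\fk P,\fk Q$ with parameters $c_1,c_2$, the allowed sewing parameters are $0<q<\rho$, and
\begin{align}\label{sewn}
\begin{aligned}
&\upomega_{\Wbb_1',\fk P}\#_q\upomega_{\Wbb_2,\fk Q}(\Co m_1\otimes w_1\otimes w_2\otimes\Co m_2)\\
&\qquad=\upphi_q(R_1w_1\otimes R_2w_2,R_1m_1\otimes R_2m_2).
\end{aligned}
\end{align}
Here $\Co R_1\Co^{-1}$ and $R_2$ are the operators $R$ of $\fk P$ and $\fk Q$. Since $R_1\otimes R_2$ is invertible, reflection positivity of \eqref{sewn} is exactly Def. \ref{geomdef}.
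\end{rem}

\subsection{Algebraic positivity of fusion}

We use the following theorem of Huang.

\begin{thm}[\cite{Hua05}]\label{huang}
Let $\mc Y_1,\mc Y_2$ be intertwining operators of $\Vbb$ of composable types, and fix vectors $a,b,w,w'$ in the relevant modules.
\begin{enumerate}
\item The product $\sum_r\bk{\mc Y_1(a,z')P_r\mc Y_2(b,z)w,w'}$ converges absolutely for $0<|z|<|z'|$.
\item The iterate $\sum_r\bk{\mc Y_1(P_r\mc Y_2(a,z'-z)b,z)w,w'}$ converges absolutely for $0<|z'-z|<|z|$. It extends to a multivalued holomorphic function on $\{(z,z'):zz'(z'-z)\neq0\}$.
\end{enumerate}
\end{thm}

Write $\Wbb_{12}=\Wbb_1\boxtimes\Wbb_2$, and let $\Pi$ be the universal intertwining operator of type $\binom{\Wbb_{12}}{\Wbb_1\,\Wbb_2}$. \emph{From now on we assume that $\Wbb_{12}$ is unitarizable}, and fix a unitary structure with Hilbert space completion $\mc H$. Endomorphisms of $\Wbb_{12}$ act on its finitely many finite-dimensional multiplicity spaces, so they are bounded.

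Put $U_z=e^{zL_1}(e^{\im\pi}z^{-2})^{L_0}$. For $t>0$ this gives $U_{\im t}=e^{\im tL_1}t^{-2L_0}$. The \textbf{adjoint} $\Pi^\dagger$, of type $\binom{\Wbb_2}{\Wbb_1'\,\Wbb_{12}}$, and the \textbf{annihilation operator} $\Gamma$, of type $\binom{\Vbb}{\Wbb_1'\,\Wbb_1}$, are the intertwining operators given by \cite[Sec. 1]{Gui19a}
\begin{gather}
\bigbk{\Pi^\dagger(\Co U_zm_1,1/\ovl z)\nu\big|m_2}=\bigbk{\nu\big|\Pi(m_1,z)m_2},\label{adj}\\
\big(\Gamma(w',x)w,v\big)=\bigbk{e^{L_1/x}w,Y(v,-1/x)U_xw'},\label{ann}
\end{gather}
where $\arg(1/\ovl z)=\arg z$.\footnote{Formula \eqref{ann} says that $\Gamma$ is contragredient to the creation operator $e^{zL_{-1}}Y(v,-z)w'$. In \cite[Subsec. 8.1]{Gui23}, $\Gamma$ is specified by the case $v=\id$, with the factor $e^{L_1/x}$ printed on the other side of the pairing. The two expressions agree on lowest weight vectors, so the normalization is the same.} By the associativity of intertwining operators \cite{Hua95,Hua05}, there is a unique $A\in\End_\Vbb(\Wbb_{12})$, the \textbf{transport operator} \cite[Ch. 6]{Gui19b}, such that
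\begin{align}\label{transport}
Y\big(\Gamma(w',z'-z)w,z\big)=\Pi^\dagger(w',z')A\Pi(w,z)
\end{align}
on $\Wbb_2$ for all $w\in\Wbb_1$ and $w'\in\Wbb_1'$, whenever $0<|z'-z|<|z|<|z'|$ and $z,z',z'-z$ have the same argument.

\begin{df}
The fusion $\Wbb_1\boxtimes\Wbb_2$ is \textbf{algebraically positive} if $A\geq0$.
\end{df}

For $0<s<1$ define a linear map $T_s$ on $\Wbb_1\otimes\Wbb_2$ by
\begin{align*}
T_s(w_1\otimes w_2)=\Pi(w_1,\im s)w_2.
\end{align*}
By \eqref{adj}, $\sum_r\lVert P_rT_s(w_1\otimes w_2)\rVert^2$ is a product of $\Pi^\dagger$ at $\im/s$ and $\Pi$ at $\im s$. It converges by Thm. \ref{huang}, so $T_s$ takes values in $\mc H$.

\begin{lm}\label{dense}
The range of $T_s$ is dense in $\mc H$.
\end{lm}

\begin{proof}
Let $\psi\in\mc H$ be orthogonal to the range, and let $\nu=T_s\wbf$. The range is $L_0$-invariant, because
\begin{align*}
L_0\Pi(w_1,z)w_2=\Pi\big((L_0+zL_{-1})w_1,z\big)w_2+\Pi(w_1,z)L_0w_2.
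\end{align*}
By \eqref{scale}, $e^{\tau L_0}\nu$ lies in the range of $T_{se^\tau}$, hence in $\mc H$, for real $\tau<-\log s$. By Cauchy--Schwarz, the Dirichlet series
\begin{align*}
f(\tau)=\sum_re^{\tau r}\bk{P_r\nu|\psi}
\end{align*}
therefore converges absolutely and is holomorphic on $\Real\,\tau<-\log s$. This half-plane contains $0$, and $f^{(n)}(0)=\bk{L_0^n\nu|\psi}=0$ for all $n\geq0$. So $f=0$. All coefficients of $f$ then vanish: otherwise the first nonzero one, of index $r$, would equal $\lim_{\tau\to-\infty}e^{-\tau r}f(\tau)=0$.

Thus $\psi$ is orthogonal to the span $\Mbb$ of all vectors $P_r\Pi(w_1,\im s)w_2$. The commutator formula for intertwining operators shows that $\Mbb$ is a submodule. The quotient map $\Wbb_{12}\to\Wbb_{12}/\Mbb$ kills $\Pi$, so it is zero by the universal property. Hence $\Mbb=\Wbb_{12}$ and $\psi=0$.
\end{proof}

\subsection{Main results}

Set
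\begin{align}\label{sigma}
\sigma_1=\frac{1-q\ovl{c_1}c_2}{1-qc_1c_2},\qquad\sigma_2=\frac{1-qc_1\ovl{c_2}}{1-qc_1c_2},\qquad g_s=(1-s^2)^{L_0}e^{\im sL_1}.
\end{align}
We prove the next theorem in Sec. \ref{proof}.

\begin{thm}\label{main}
The series $\upphi_q(\wbf,\mbf)$ converges for $|q|<\rho$. If $0<q<\rho$, then $\sigma_1$ and $\sigma_2$ have the same modulus $s\in(0,1)$. Write $\sigma_j=se^{\im\theta_j}$, and let $G$ be the invertible operator $g_se^{\im\theta_1L_0}\otimes e^{-\im\theta_2L_0}$ on $\Wbb_1\otimes\Wbb_2$. Then
\begin{align}\label{identity}
\upphi_q(\wbf,\mbf)=\bigbk{AT_sG\wbf\big|T_sG\mbf}.
\end{align}
\end{thm}

\begin{co}\label{equiv}
We have $A=A^*$. For every choice of $c_1,c_2$ and $0<q<\rho$, the fusion $\Wbb_1\boxtimes\Wbb_2$ is geometrically positive for $(c_1,c_2,q)$ if and only if it is algebraically positive. In particular, geometric positivity does not depend on this choice.
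\end{co}

\begin{proof}
For $v\in\mc B$, \eqref{comm} gives
\begin{align*}
e^{-\im L_1}\Theta K_cv=(2|\Imag\,c|)^{L_0}e^{(\ovl c-2\im|\Imag\,c|)L_1}v=K_cv.
\end{align*}
So, by \eqref{unitary} at $z=\im$, the form $\bk{Y(K_cv,\im)\,\cdot\,|\,\cdot\,}$ is Hermitian on every unitary module. Apply this to $\Wbb_1'$ and $\Wbb_2$. It shows that each term of \eqref{phi} is Hermitian, and hence so is $\upphi_q$. Since $A$ is bounded and $T_sG$ has dense range, \eqref{identity} now gives $A=A^*$. For the same reason, it shows that $\upphi_q\geq0$ if and only if $A\geq0$.
\end{proof}

\begin{thm}\label{irred}
If $\Wbb_1\boxtimes\Wbb_2$ is irreducible and unitarizable, then it is algebraically and geometrically positive.
\end{thm}

\begin{proof}
Here $A$ is a real scalar. Take $\wbf=w_1\otimes w_2\neq0$. The constant term of $\upphi_q(\wbf,\wbf)$ comes from $v=\id$ alone and equals $\lVert w_1\rVert^2\lVert w_2\rVert^2$. So $A\lVert T_sG\wbf\rVert^2=\upphi_q(\wbf,\wbf)>0$ for small $q>0$, and $A>0$.
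\end{proof}

\begin{rem}
Let us recover the exact statement of \cite[Thm. 8.3]{Gui23}. Put $t=(1-s)/(1+s)$ and $\varpi=\im(\zeta-\im)/(\zeta+\im)$. That theorem sews the trinions
\begin{align*}
\fk P&=(\Pbb^1;t\im,-t\im,\infty;\varpi+s\im,\varpi^{-1}-s\im,1/\zeta),\\
\fk Q&=(\Pbb^1;0,\infty,\im;\zeta,1/\zeta,\varpi)
\end{align*}
with $q=1$. Pulling back along $t/\varpi$ turns $\fk P$ into
\begin{align*}
\Big(\Pbb^1;0,\infty,\im;\frac{(1-s^2)\zeta}{1+\im s\zeta},\frac{1-s^2}{\zeta-\im s},\frac\varpi t\Big).
\end{align*}
In the notation of Rem. \ref{dict}, this means $c_1=-\im t$, $c_2=-\im$, $R_1=g_s^{-1}$ and $R_2=1$. Then $\sigma_1=\sigma_2=s$ and $G=g_s\otimes1$. By \eqref{identity}, the sewn block \eqref{sewn} equals $\bk{A\Pi(w_1,\im s)w_2|\Pi(m_1,\im s)m_2}$, which is the quantity denoted by $A\Uppsi\#_1\Uppsi^*$ in \cite{Gui23}. So the positive constant in Gui's theorem is $1$, and the identity holds for all $0<s<1$.
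\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

By sesquilinearity we may take $\wbf=w_1\otimes w_2$ and $\mbf=m_1\otimes m_2$ with all four vectors homogeneous. Put $k_1=\Delta_{w_1}-\Delta_{m_1}$ and $k_2=\Delta_{m_2}-\Delta_{w_2}$. We express both sides of \eqref{identity} through the power series
\begin{align*}
F(\xi)=\sum_v\xi^{\Delta_v}\bigbk{w_1,Y(v,\im)\Co m_1}\bigbk{Y(v,\im)w_2\big|m_2}.
\end{align*}
By \eqref{scale} we have, term by term,
\begin{align}\label{F}
\sum_v\beta^{\Delta_v}\bigbk{w_1,Y(v,\im t_1)\Co m_1}\bigbk{Y(v,\im t_2)w_2\big|m_2}=t_1^{k_1}t_2^{k_2}F\Big(\frac\beta{t_1t_2}\Big).
\end{align}
All terms vanish unless $k_1$ and $k_2$ are integers, so no choice of branch is involved.

\subsection{Part I: the geometric side}

In this subsection $q$ is a formal variable.

\begin{lm}\label{gauss}
Let $a\in\Cbb$, let $y$ be a formal variable, and put $\gamma=(1-ay)^{-1}$. As maps $\Vbb\to\Vbb[[y]]$,
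\begin{align*}
e^{aL_1}e^{yL_{-1}}=e^{y\gamma L_{-1}}\gamma^{2L_0}e^{a\gamma L_1}.
\end{align*}
\end{lm}

\begin{proof}
Call the right side $E(y)$. We have $\gamma'=a\gamma^2$ and $(y\gamma)'=\gamma^2$. Also $\gamma^2L_{-1}\gamma^{2L_0}=\gamma^{2L_0}L_{-1}$ and $e^{bL_1}L_{-1}=(L_{-1}+2bL_0+b^2L_1)e^{bL_1}$. Hence
\begin{align*}
E'(y)=e^{y\gamma L_{-1}}\gamma^{2L_0}\big(L_{-1}+2a\gamma L_0+a^2\gamma^2L_1\big)e^{a\gamma L_1}=E(y)L_{-1}.
\end{align*}
Together with $E(0)=e^{aL_1}$, this determines all coefficients of $E$.
\end{proof}

\begin{lm}\label{geom}
Let $\lambda_j=|\Imag\,c_j|$. In $\Cbb[[q]]$ we have
\begin{align*}
\upphi_q(\wbf,\mbf)=\sigma_1^{k_1}\sigma_2^{k_2}F(\xi(q)),\qquad\xi(q)=\frac{4\lambda_1\lambda_2q}{(1-q\ovl{c_1}c_2)(1-qc_1\ovl{c_2})}.
\end{align*}
\end{lm}

\begin{proof}
Put $\gamma=(1-qc_1c_2)^{-1}$, and define elements of $q\Cbb[[q]]$ by
\begin{align*}
a_1=2\lambda_1c_2q\gamma,\qquad a_2=2\lambda_2c_1q\gamma,\qquad\beta=4\lambda_1\lambda_2q\gamma^2.
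\end{align*}
The transpose of $K_{c_2}$ is $K_{c_2}^{\mathrm t}=e^{c_2L_{-1}}(2\lambda_2)^{L_0}$. By \eqref{comm} and Lem. \ref{gauss},
\begin{align*}
K_{c_1}q^{L_0}K_{c_2}^{\mathrm t}=(2\lambda_1)^{L_0}e^{c_1L_1}e^{qc_2L_{-1}}(2\lambda_2q)^{L_0}=e^{a_1L_{-1}}\beta^{L_0}e^{a_2L_1}.
\end{align*}
Taking matrix entries in the self-dual basis $\mc B$, this says that in $(\Vbb\otimes\Vbb)[[q]]$
\begin{align}\label{key}
\sum_vq^{\Delta_v}K_{c_1}v\otimes K_{c_2}v=\sum_v\beta^{\Delta_v}e^{a_1L_{-1}}v\otimes e^{a_2L_{-1}}v.
\end{align}
Each power of $q$ receives only finitely many terms. Apply the functional
\begin{align*}
u_1\otimes u_2\mapsto\bk{w_1,Y(u_1,\im)\Co m_1}\bk{Y(u_2,\im)w_2|m_2}
\end{align*}
to \eqref{key}. The left side becomes $\upphi_q(\wbf,\mbf)$. Since $c_j+2\im\lambda_j=\ovl{c_j}$, we have $\im+a_j=\im\sigma_j$. So, by \eqref{transl}, the right side becomes \eqref{F} with $t_j=\sigma_j$. Finally, $\beta/(\sigma_1\sigma_2)=\xi(q)$.
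\end{proof}

\subsection{Part II: the algebraic side}

\begin{lm}\label{alg}
The series $F$ converges for $|\xi|<1$ and extends holomorphically to $\Omega=\Cbb\setminus(-\infty,-1]$. For $0<s<1$,
\begin{align}\label{algeq}
\bigbk{A\Pi(g_sw_1,\im s)w_2\big|\Pi(g_sm_1,\im s)m_2}=s^{k_1+k_2}F(s^{-2}-1).
\end{align}
\end{lm}

\begin{proof}
Expand $\Gamma(w',x)w$ in the basis $\mc B$ using \eqref{ann}. For $0<|x|<|z|$ this gives
\begin{align}\label{iterate}
\begin{aligned}
&\bigbk{Y\big(\Gamma(w',x)w,z\big)w_2\big|m_2}\\
&\qquad=\sum_v\bigbk{e^{L_1/x}w,Y(v,-1/x)U_xw'}\bigbk{Y(v,z)w_2\big|m_2}.
\end{aligned}
\end{align}

Step 1. Take $z=\im$, $x=\im\xi$, $w=e^{-L_1/x}w_1$ and $w'=U_x^{-1}\Co m_1$. By \eqref{F}, the right side of \eqref{iterate} is $\xi^{-k_1}F(\xi)$. The vectors $w,w'$ are finite sums of fixed vectors multiplied by powers of $\xi$. So Thm. \ref{huang} shows that $F$ converges on the unit disc and continues along every path in $\Cbb\setminus\{0,-1\}$. In particular $F$ extends to the simply connected domain $\Cbb\setminus(-\infty,0]$. This domain meets the disc in a connected set, and their union is $\Omega$.

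Step 2. Let $1/\sqrt2<s<1$ and $\kappa=1-s^2$. Take $z=\im s$ and $z'=\im/s$, so that $x=z'-z=\im\kappa/s$ and \eqref{transport} applies. By \eqref{adj} and \eqref{transport}, the left side of \eqref{algeq} is \eqref{iterate} with $w=g_sw_1$ and $w'=\Co U_zg_sm_1$. The rules \eqref{comm} give $g_s=e^{\im sL_1/\kappa}\kappa^{L_0}$ and
\begin{align*}
U_x\Co U_z=e^{\im\kappa L_1/s}(s/\kappa)^{2L_0}e^{-\im sL_1}s^{-2L_0}\Co=\kappa^{-2L_0}\Co\,e^{-\im sL_1/\kappa}.
\end{align*}
Since $-1/x=\im s/\kappa$, it follows that
\begin{align*}
e^{L_1/x}w=\kappa^{L_0}w_1,\qquad U_xw'=\kappa^{-L_0}\Co m_1.
\end{align*}
By \eqref{F}, the right side of \eqref{iterate} is therefore $\kappa^{k_1}(s/\kappa)^{k_1}s^{k_2}F(\kappa/s^2)$. This proves \eqref{algeq} for $1/\sqrt2<s<1$.

Step 3. By \eqref{scale}, for fixed vectors $\wbf',\mbf'$ the function $\bk{AT_s\wbf'|T_s\mbf'}$ is a finite sum of real powers of $s$ times power series converging for $|s|<1$. Moreover, $g_sw_1$ and $g_sm_1$ vary analytically in a finite-dimensional space. So both sides of \eqref{algeq} are real analytic on $(0,1)$, and they agree there.
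\end{proof}

\subsection{Part III: comparison}

\begin{proof}[\textbf{Proof of Thm. \ref{main}}]
Since $\Real(\ovl{c_1}c_2)-\Real(c_1c_2)=2\lambda_1\lambda_2$, we have
\begin{align}\label{xi}
1+\xi(q)=\frac{1-2\Real(c_1c_2)q+\rho^{-2}q^2}{1-2\Real(\ovl{c_1}c_2)q+\rho^{-2}q^2}.
\end{align}
A convex combination of the numerator and the denominator has the form $1-2bq+\rho^{-2}q^2$ with $b$ real and $|b|\leq\rho^{-1}$, so its roots have modulus $\rho$. Hence \eqref{xi} has no pole and takes no value in $(-\infty,0]$ on $|q|<\rho$. That is, $\xi$ maps this disc holomorphically into $\Omega$. By Lem. \ref{alg}, the function $\sigma_1^{k_1}\sigma_2^{k_2}F(\xi(q))$ is holomorphic on the disc. By Lem. \ref{geom}, its Taylor series is $\upphi_q(\wbf,\mbf)$. So this series converges to it for $|q|<\rho$.

Now let $0<q<\rho$. The numerators in \eqref{sigma} are complex conjugates, so $\sigma_1$ and $\sigma_2$ have a common modulus $s$. Formula \eqref{xi} reads $1+\xi(q)=s^{-2}$, and $s<1$ because $\xi(q)>0$. Thus
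\begin{align*}
\upphi_q(\wbf,\mbf)=e^{\im(k_1\theta_1+k_2\theta_2)}s^{k_1+k_2}F(s^{-2}-1).
\end{align*}
Applying $e^{\im\theta_1L_0}\otimes e^{-\im\theta_2L_0}$ to both $\wbf$ and $\mbf$ multiplies the left side of \eqref{algeq} by $e^{\im(k_1\theta_1+k_2\theta_2)}$. This gives \eqref{identity}.
\end{proof}

\section{Application to orbifold VOAs}

The applications in \cite[Sec. 10 and 11]{Gui23} use the comparison theorem only through Thm. \ref{irred}. For completeness we recall Gui's deduction of the first one. A VOA as above is \textbf{completely unitary} if its irreducible modules are unitarizable and the fusion of any two of them is positive.

\begin{co}[{\cite[Thm. 10.4]{Gui23}}]
Let $\Ubb$ be a unitary, strongly rational, holomorphic VOA, and let $H$ be a finite cyclic group of unitary automorphisms of $\Ubb$. If the irreducible $\Ubb^H$-modules are unitarizable, then $\Ubb^H$ is completely unitary.
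\end{co}

\begin{proof}
The unitary CFT-type VOA $\Ubb^H$ is $C_2$-cofinite and rational \cite{Miy15,CM16}. The fusion product of two irreducible $\Ubb^H$-modules is irreducible \cite{vEMS20}. So Thm. \ref{irred} applies to every such pair.
\end{proof}

\begin{thebibliography}{CKLW18}
\small

\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, From vertex operator algebras to conformal nets and back. Mem. Amer. Math. Soc. 254 (2018), no. 1213.

\bibitem[CM16]{CM16} S. Carnahan, M. Miyamoto, Regularity of fixed-point vertex operator subalgebras. arXiv:1603.05645.

\bibitem[DL14]{DL14} C. Dong, X. Lin, Unitary vertex operator algebras. J. Algebra 397 (2014), 252--277.

\bibitem[DRXZ26]{DRXZ26} C. Dong, L. Ren, F. Xu, Y. Zhu, The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras. arXiv:2612.44915.

\bibitem[FHL93]{FHL93} I. Frenkel, Y.-Z. Huang, J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules. Mem. Amer. Math. Soc. 104 (1993), no. 494.

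\bibitem[Gui19a]{Gui19a} B. Gui, Unitarity of the modular tensor categories associated to unitary vertex operator algebras, I. Comm. Math. Phys. 366 (2019).

\bibitem[Gui19b]{Gui19b} B. Gui, Unitarity of the modular tensor categories associated to unitary vertex operator algebras, II. Comm. Math. Phys. 372 (2019). arXiv:1712.04931.

\bibitem[Gui23]{Gui23} B. Gui, Geometric positivity of the fusion products of unitary vertex operator algebra modules. arXiv:2306.11856.

\bibitem[HR13]{HR13} M. Hogervorst, S. Rychkov, Radial coordinates for conformal blocks. Phys. Rev. D 87 (2013), 106004.

\bibitem[Hua95]{Hua95} Y.-Z. Huang, A theory of tensor products for module categories for a vertex operator algebra, IV. J. Pure Appl. Algebra 100 (1995), 173--216.

\bibitem[Hua05]{Hua05} Y.-Z. Huang, Differential equations and intertwining operators. Commun. Contemp. Math. 7 (2005), 375--400.

\bibitem[Miy15]{Miy15} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models. Comm. Math. Phys. 335 (2015), 1279--1286.

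\bibitem[OAI26]{OAI26} OpenAI, Strongly rational unitary vertex operator algebras and conformal nets. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PRER12]{PRER12} D. Pappadopulo, S. Rychkov, J. Espin, R. Rattazzi, OPE convergence in conformal field theory. Phys. Rev. D 86 (2012), 105043.

\bibitem[Ten19]{Ten19} J. E. Tener, Fusion and positivity in chiral conformal field theory. arXiv:1910.08257.

\bibitem[vEMS20]{vEMS20} J. van Ekeren, S. M\"oller, N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras. J. Reine Angew. Math. 759 (2020), 61--99.

\bibitem[Was98]{Was98} A. Wassermann, Operator algebras and conformal field theory III. Invent. Math. 133 (1998), 467--538.

\end{thebibliography}
\end{document}
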